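# Linearization and majorization for projections of $\ell_p^n$-balls and spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le p\le 2$ and let $X$ be any $\ell_p$-radial random vector in $\mathbb R^n$. We show that there is a single nonnegative random vector $V$ such that $\langle a,X\rangle^2$ has the law of $\sum a_i^2V_i$ for every $a$. For the uniform measure on $B_p^n$, this holds exactly when $1-\frac2{n-1}\le p\le2$. The representation strengthens Fafe's convex-order theorem and extends it to all radial profiles and to a range of nonconvex balls. For $p>2$ we prove a reversed stochastic comparison. It gives Schur monotonicity of all moments of order $r\ge1$, answering a question of Eskenazis, Nayar and Tkocz. The threshold $r=1$ cannot be lowered.

## 1. Introduction

Throughout, $n\ge2$, $a^2=(a_1^2,\dots,a_n^2)$, the symbol $\succ$ denotes majorization, and $\le_{cx}$ denotes convex order. In identities in law, the factors of a product are independent.

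### Previous results

Fafe [6] proved that if $1\le p\le2$ and $X$ is uniform on $B_p^n$, then
$$a^2\succ b^2\quad\Longrightarrow\quad \langle b,X\rangle^2\le_{cx}\langle a,X\rangle^2. \tag{1}$$
The same paper deduces (1) for densities $\rho(\|x\|_p)$ with $\rho$ nonincreasing. It asks which other radial profiles satisfy (1), and which stochastic comparison should replace (1) for $p>2$.

The following is known for the moments $\mathbb E|\langle a,X\rangle|^r$.

- For $0<p\le2$ they are Schur monotone in $a^2$, by the Gaussian mixture method of Eskenazis, Nayar and Tkocz [4]. See [7] for a stability version.
- For $p=\infty$ and $r\ge1$ they are Schur monotone, by Latała and Oleszkiewicz [11].
- For $2<p<\infty$ and $r\ge1$, Eskenazis, Nayar and Tkocz [5] showed that coordinate directions give one extremum, and found the sharp dimension-free bound on the other side. They asked for the other extremum in fixed dimension [5, Question 5].

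The recent theorem of Brazitikos and Eskenazis [3] for $p>2$ concerns central sections, which correspond to $r\downarrow-1$.

### New results

Call a random vector $X$ in $\mathbb R^n$ **square-linear** if there is a random vector $V$ in $[0,\infty)^n$ such that
$$\langle a,X\rangle^2\overset d=\sum_{i=1}^n a_i^2V_i\qquad\text{for every }a\in\mathbb R^n. \tag{2}$$

For $0<p<\infty$ and $\beta>0$, let $X^{(\beta)}$ have density proportional to $(1-\|x\|_p^p)^{\beta-1}$ on $B_p^n$. Thus $X^{(1)}$ is uniform on $B_p^n$. Let $X^{(0)}=X^{(1)}/\|X^{(1)}\|_p$, whose law is the cone measure on the $\ell_p$-sphere. A vector is **$\ell_p$-radial** if it has the law of $RX^{(0)}$ for some random $R\ge0$.

**Theorem 1.** *Let $0<p<\infty$ and $\beta\ge0$. If $n=2$, assume $\beta\in\{0,1\}$. Then $X^{(\beta)}$ is square-linear if and only if*
$$p\le2\qquad\text{and}\qquad 2\beta\ge(n-1)(1-p).$$
*In particular, the cone measure is square-linear exactly for $1\le p\le2$, and the uniform measure on $B_p^n$ exactly for $1-\frac2{n-1}\le p\le2$.*

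**Corollary 2.** *Let $0<p\le2$, and let $X$ be a square-integrable vector in $\mathbb R^n$ satisfying one of the following.*

1. *$p\ge1$ and $X$ is $\ell_p$-radial.*
2. *$p\ge1-\frac2{n-1}$ and $X$ has a density $\rho(\|x\|_p)$ with $\rho$ nonincreasing.*
3. *$X$ consists of $n$ coordinates of an $\ell_p$-radial vector in $\mathbb R^d$, where $d\ge 9n/8$.*

*Then $X$ is square-linear. For every convex $\Phi:[0,\infty)\to\mathbb R$, the function*
$$q\longmapsto \mathbb E\,\Phi\Big(\big(\textstyle\sum_i\sqrt{q_i}\,X_i\big)^2\Big)$$
*is convex and symmetric on $[0,\infty)^n$. In particular, (1) holds.*

So the Schur convexity in [6] is upgraded to convexity, and for $1\le p\le2$ no condition on the radial profile is needed.

**Theorem 3.** *Let $2\le p\le\infty$, let $X$ be uniform on $B_p^n$, and let $a^2\succ b^2$. Then*
$$\mathbb E\big(|\langle a,X\rangle|-t\big)_+^2\le \mathbb E\big(|\langle b,X\rangle|-t\big)_+^2\qquad(t\ge0). \tag{3}$$
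*Consequently $\mathbb E\phi(|\langle a,X\rangle|)\le\mathbb E\phi(|\langle b,X\rangle|)$ for every $\phi\in C^1[0,\infty)$ with $\phi'$ convex and $\phi'(0)\le0$.*

*In particular, $\mathbb E|\langle a,X\rangle|^r$ is Schur-concave in $a^2$ for $r\ge2$, and Schur-convex for $1\le r\le2$. The monotonicity is strict if $p>2$ and $r\notin\{1,2\}$.*

Among unit vectors, the diagonal $n^{-1/2}(1,\dots,1)$ therefore maximizes the moments of order $r\ge2$ and minimizes those of order $1\le r\le2$. This answers [5, Question 5]. By conditioning, (3) also holds for all square-integrable scale mixtures $RX$.

**Theorem 4.** *Let $2<p<\infty$, $n\ge3$ and $\max(0,3-p)<r<1$, and let $X$ be uniform on $B_p^n$. Then $\mathbb E|\langle a,X\rangle|^r$ is neither Schur-convex nor Schur-concave in $a^2$. In particular, (3) cannot be strengthened to the reverse of (1).*

One case remains open. For $n\ge4$ and $p<1-\frac2{n-1}$, I do not know whether the uniform measure satisfies (1) for all $a,b$. Corollary 2(3) gives (1) when $b$ has at most $8n/9$ nonzero coordinates, and Remark 13 gives a weaker comparison for all $a,b$.

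**Methods and credit.** Theorem 1 starts from the Gaussian mixture representation of [4] and the probabilistic model of $B_p^n$ in [1]. The new step is to divide out the radial gamma factor while keeping a positive mixing law. Lemma 7 is a variant of Kanter's factorization [9], and the use of Malmsten's formula for such factorizations is standard; see [8]. For $p=1$, Dirichlet averages of squared coordinates already occur in Fourier transforms of $\ell_1$-radial functions [2]. The use of unimodality in Theorem 3 is inspired by [11, 5].

## 2. Gamma factorizations

Let $\Gamma_\theta$ denote a gamma variable with shape $\theta$ and scale $1$, and put $\alpha=1/p$. Let $Y$ have density proportional to $e^{-\|x\|_p^p}$. Its coordinates are independent, and $Y_i^2\overset d=\Gamma_\alpha^{2\alpha}$. Polar coordinates and the beta–gamma identity give
$$Y\overset d=\Gamma_{n\alpha+\beta}^{\alpha}\,X^{(\beta)}\qquad(\beta\ge0). \tag{4}$$

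For $0<p<2$ we use the notation
$$\mu=\frac p2,\qquad \nu=2\alpha-1=\frac{1-\mu}{\mu},\qquad \varepsilon=\frac{(1-p)_+}2,\qquad \gamma=\alpha+\varepsilon .$$
If $p<1$, then $\nu>1$, $\varepsilon=\frac12-\mu$ and $\gamma/\nu=\frac12+\mu$.

For $x>0$ put
$$H(x)=1-e^{-x},\qquad S(x)=\frac{\sinh(x/2)}{x/2}=\prod_{j\ge1}\Big(1+\frac{x^2}{4\pi^2j^2}\Big).$$
Then
$$H(x)=xe^{-x/2}S(x),\qquad H(x)\le\frac{x}{1+x/2}. \tag{5}$$
The inequality is equivalent to $\tanh(x/2)\le x/2$.

Say that a positive random variable $Z$ has **kernel** $k$ if, for some real $d$,
$$\mathbb EZ^s=\exp\Big(ds+\int_0^\infty(e^{-st}-1+st)\,k(t)\,\frac{dt}t\Big)\qquad(\operatorname{Re}s\ge0).$$
Kernels add under independent products. By Malmsten's formula, $\mathbb E\Gamma_\theta^{cs}=\Gamma(\theta+cs)/\Gamma(\theta)$ has this form for $c>0$, with kernel
$$k_{\theta,c}(t)=\frac{e^{-\theta t/c}}{1-e^{-t/c}}.$$
This kernel decreases in $\theta$. Every kernel below is a finite signed sum of such functions, so it is $O(1/t)$ at zero and decays exponentially.

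**Lemma 5.** *If $Z,Z'$ have kernels $k\ge k'$, then $Z\overset d=Z'R$ for a positive $R$ with kernel $k-k'$. If $k-k'=O(e^{-\kappa t})$ at infinity, then $\mathbb ER^{-\sigma}<\infty$ for $0<\sigma<\kappa$.*

*Proof.* Let $-\log R$ be infinitely divisible with Lévy measure $(k-k')\,dt/t$ on $(0,\infty)$ and the appropriate drift. The Lévy–Khintchine formula gives the identity in law. The last assertion is the exponential moment criterion for infinitely divisible laws [14, §25]. ∎

For $0<p<2$,
$$D(t):=k_{\alpha,2\alpha}(t)-k_{1/2,1}(t)=e^{-(\frac12+\mu)t}\,\frac{H((1-\mu)t)}{H(\mu t)H(t)}>0. \tag{6}$$
Hence $Y_1^2\overset d=\Gamma_{1/2}W_1$, where $W_1$ has kernel $D$. Let $W=(W_1,\dots,W_n)$ have independent coordinates with this law.

**Lemma 6.** *Let $0<p<2$. A nonnegative vector $V$ satisfies (2) for $X^{(\beta)}$ if and only if*
$$\Gamma_{1/2}\,W\overset d=\Gamma_{n\alpha+\beta}^{2\alpha}\,V. \tag{7}$$

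*Proof.* We have $Y\overset d=(G_i\sqrt{W_i})_{i\le n}$ with independent $G_i\sim N(0,\frac12)$. Conditioning on $W$ and using (4) gives
$$\Gamma_{n\alpha+\beta}^{2\alpha}\langle a,X^{(\beta)}\rangle^2\overset d=\langle a,Y\rangle^2\overset d=\Gamma_{1/2}\sum_i a_i^2W_i .$$
If (2) holds, the two sides of (7) therefore have the same Laplace transform.

Conversely, suppose (7) holds and $a\ne0$. The two sides of (2) are then almost surely positive, and they have the same law after multiplication by $\Gamma_{n\alpha+\beta}^{2\alpha}$. This factor can be cancelled, because the characteristic function of its logarithm has no zeros. ∎

## 3. The representation for $\beta\ge n\varepsilon$

**Lemma 7.** *For $0<p<2$ we have $D\ge k_{\gamma,\nu}$. If $p<1$, then, with $h=t/\nu$,*
$$D(t)\ge k_{\gamma,\nu}(t)\big(1+\varepsilon h e^{-\alpha h}\big). \tag{8}$$

*Proof.* First let $p\ge1$, so that $\gamma=\alpha=(1+\nu)/2$. By (5) and (6),
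$$\frac{D(t)}{k_{\alpha,\nu}(t)}=\frac{S((1-\mu)t)\,S(t/\nu)}{S(\mu t)\,S(t)}.$$
The pairs $(1-\mu,1/\nu)$ and $(\mu,1)$ have the same product, and $1-\mu\le\mu\le1\le1/\nu$. So the first pair has the larger sum of squares. Comparing the infinite products factor by factor shows that the ratio is at least $1$.

Now let $p<1$ and put $\lambda=1-\mu$. Since $\mu t=\lambda h$ and $\gamma/\nu=\frac12+\mu$,
$$\log\frac{D(t)}{k_{\gamma,\nu}(t)}=\log\frac{H(\lambda t)H(h)}{H(t)H(\lambda h)}=\int_h^t\!\!\int_\lambda^1 -J'(xy)\,dy\,dx,\qquad J(x)=\frac{x}{e^x-1}.$$
Because $x=-\log(1-H(x))\ge H(x)+H(x)^2/2$, we have
$$-J'(x)=e^{-x}\,\frac{x-H(x)}{H(x)^2}\ge\frac{e^{-x}}2 .$$
By Jensen's inequality, the double integral is at least
$$\frac\mu2\int_h^te^{-x}\,dx\ge\frac\mu2(t-h)e^{-(t+h)/2}=\varepsilon he^{-\alpha h}.$$
This proves (8). ∎

**Lemma 8.** *Let $0<p<2$, $\theta\ge2\alpha$, $t>0$ and $u=(\theta-1)\mu t$. Then*
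$$t\big(k_{\theta,2\alpha}(t)-k_{\theta,\nu}(t)\big)\le\frac{(1+u)e^{-u}}{S(\mu t)^2}\le\frac1{S(t)}=t\,k_{1/2,1}(t). \tag{9}$$

*Proof.* With $x=t/c$, differentiation gives
$$t\,\partial_ck_{\theta,c}(t)=\frac{\big(1+(\theta-1)H(x)\big)e^{-(\theta-1)x}}{S(x)^2}\le\frac{\big(1+(\theta-1)x\big)e^{-(\theta-1)x}}{S(x)^2}.$$
The right side decreases in $x$. The interval $\nu\le c\le2\alpha$ has length $1$, and $x\ge\mu t$ on it. Integrating over this interval gives the first inequality.

By (5), $(1+u)H(u)^2\le u^2$, that is, $(1+u)e^{-u}\le S(u)^{-2}$. The inequality $1+(x+y)^2\le(1+x^2)^2(1+y^2)^2$ and the product formula give $S(x+y)\le S(x)^2S(y)^2$. Since $t\le\theta\mu t=u+\mu t$, we obtain $S(t)\le S(u)^2S(\mu t)^2$. This gives the second inequality. ∎

**Proposition 9.** *If $0<p\le2$ and $\beta\ge n(1-p)_+/2$, then $X^{(\beta)}$ is square-linear.*

*Proof.* For $p=2$, rotational invariance lets us take every $V_i$ equal to $(X_1^{(\beta)})^2$.

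Let $p<2$. By Lemmas 5 and 7, $W_1\overset d=\Gamma_\gamma^\nu K$ for some positive $K$. A vector of $n$ independent copies of $\Gamma_\gamma$ is $\Gamma_{n\gamma}$ times an independent Dirichlet vector. Hence $W\overset d=\Gamma_{n\gamma}^\nu Q$ for a positive random vector $Q$.

Since $2\alpha\le n\gamma\le n\alpha+\beta$, Lemma 8 gives
$$k_{1/2,1}+k_{n\gamma,\nu}\ge k_{n\gamma,2\alpha}\ge k_{n\alpha+\beta,2\alpha}.$$
By Lemma 5, $\Gamma_{1/2}\Gamma_{n\gamma}^\nu\overset d=\Gamma_{n\alpha+\beta}^{2\alpha}R$. Thus (7) holds with $V=RQ$. ∎

This proves sufficiency in Theorem 1 when $1\le p\le2$, and also when $n=2$.

## 4. The exact threshold

### Sufficiency for $p<1$ and $n\ge3$

We must lower $n\varepsilon$ to $(n-1)\varepsilon$. The surplus in (8) makes this possible.

For integers $j\ge1$ and $y>0$, define the completely monotone function
$$\Omega_j(y)=\int_1^\infty e^{-yv}(v-1)^{\varepsilon-1}v^{-j}\,dv .$$
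It satisfies
$$(-1)^j\Omega_j^{(j)}(y)=\Gamma(\varepsilon)y^{-\varepsilon}e^{-y},\qquad \int_0^\infty y^{s-1}\Omega_j(y)\,dy=\frac{\Gamma(\varepsilon)\Gamma(s)\Gamma(s+j-\varepsilon)}{\Gamma(s+j)}. \tag{10}$$
Let $Z_{\tau,j}$ have density proportional to $y^{\tau-1}\Omega_j(y)$ on $(0,\infty)$. By (10), $Z_{\tau,j}^\nu$ has kernel
$$k_{\tau,\nu}+k_{\tau+j-\varepsilon,\nu}-k_{\tau+j,\nu}. \tag{11}$$
Set $m=\lceil\gamma\rceil$ and $N=n(m-1)+1$. Note that $N\le n\gamma+1$.

**Lemma 10.** *There is a positive random vector $Q$ such that $W\overset d=Z_{n\gamma,N}^\nu\,Q$.*

*Proof.* With $h=t/\nu$, the kernel of $Z_{\gamma,m}^\nu$ is
$$k_{\gamma,\nu}(t)\big(1+e^{-(m-\varepsilon)h}H(\varepsilon h)\big).$$
Since $m-\varepsilon\ge\alpha$, this is at most $D(t)$ by (8). So $W_1\overset d=Z_{\gamma,m}^\nu K$ for some positive $K$. It suffices to show that a vector $(Z_1,\dots,Z_n)$ of independent copies of $Z_{\gamma,m}$ is, in law, $Z_{n\gamma,N}$ times an independent positive vector.

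Condition on the direction $c=(Z_1,\dots,Z_n)/\sum Z_i$. The sum $\sum Z_i$ then has density proportional to $y^{n\gamma-1}P_c(y)$, where $P_c(y)=\prod_i\Omega_m(c_iy)$.

By Leibniz's rule, $(-1)^NP_c^{(N)}$ is a positive combination of the products
$$\prod_i(-1)^{j_i}\Omega_m^{(j_i)}(c_iy),\qquad \sum_i j_i=N .$$
Every factor is completely monotone, and the choice of $N$ forces some $j_i\ge m$. For $j\ge m$, (10) shows that $y^\varepsilon(-1)^j\Omega_m^{(j)}(y)$ is $e^{-y}$ times a polynomial in $1/y$ with nonnegative coefficients. So this function is also completely monotone.

Therefore $y^\varepsilon(-1)^NP_c^{(N)}(y)$ is completely monotone, and it vanishes at infinity. Bernstein's theorem gives a positive measure $\sigma_c$ on $(0,\infty)$ with
$$(-1)^NP_c^{(N)}(y)=y^{-\varepsilon}\int e^{-vy}\,\sigma_c(dv).$$
The measure depends measurably on $c$, because its Laplace transform does. Integrate $N$ times from infinity, where all derivatives decay exponentially. Tonelli's theorem and (10) give
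$$P_c(y)=\frac1{\Gamma(\varepsilon)}\int v^{\varepsilon-N}\,\Omega_N(vy)\,\sigma_c(dv).$$
So the conditional law of $\sum Z_i$ is a mixture of the laws of $Z_{n\gamma,N}/v$. Draw $c$, and then draw $v$ from this mixing law. The vector $c/v$ is the required factor. ∎

**Lemma 11.** *Let $k_*$ be the kernel of $Z_{n\gamma,N}^\nu$, and let $\theta=n\gamma-\varepsilon=n\alpha+(n-1)\varepsilon$. Then $k_{1/2,1}+k_*\ge k_{\theta,2\alpha}$.*

*Proof.* Put $h=t/\nu$, $L=(\theta-1)\mu$ and $u=Lt$. By (11),
$$k_{\theta,\nu}(t)-k_*(t)=\frac{e^{-\theta h}}{H(h)}\,H(\varepsilon h)H(Nh).$$
We have $H(h)\ge he^{-h/2}$, $H(x)\le x$ and $(\theta-\frac12)h\ge u$. Hence
$$t\big(k_{\theta,\nu}(t)-k_*(t)\big)\le\frac{\varepsilon N}{\nu}\,t^2e^{-u}. \tag{12}$$

We claim that $\varepsilon N/\nu\le\frac38L^2$. From $N\le n\gamma+1$, $\gamma/\nu=\frac12+\mu$ and $1/\nu\le2\mu$, we get
$$\frac{\varepsilon N}\nu\le M:=\frac n2\,\varepsilon+(n+2)\varepsilon\mu .$$
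Also
$$L=\frac{n-1}2+\big(\varepsilon+(n-1)\varepsilon\mu\big).$$
For $n\ge4$, the inequality $(x+y)^2\ge4xy$ gives
$$\tfrac38L^2\ge\tfrac34(n-1)\varepsilon+\tfrac34(n-1)^2\varepsilon\mu\ge M .$$
For $n=3$ we have $L=\frac32-2\mu^2$ and $M=\frac34+\mu-5\mu^2$, so
$$\tfrac38L^2-M\ge\tfrac3{32}-\mu+\tfrac{11}4\mu^2>0 .$$
The last quadratic has discriminant $-\frac1{32}$. This proves the claim.

Adding (12) to the first inequality in (9) now gives
$$t\big(k_{\theta,2\alpha}(t)-k_*(t)\big)\le\big(1+u+\tfrac38u^2\big)e^{-u}.$$
By (5),
$$\frac{e^u}{S(u)}=\frac{ue^{u/2}}{H(u)}\ge e^{u/2}\Big(1+\frac u2\Big)\ge1+u+\tfrac38u^2 .$$
Finally, $L\ge1$, so $u\ge t$. Thus
$$t\big(k_{\theta,2\alpha}(t)-k_*(t)\big)\le \frac1{S(u)}\le\frac1{S(t)}=t\,k_{1/2,1}(t).\qquad∎$$

If $\beta\ge(n-1)\varepsilon$, then $k_{\theta,2\alpha}\ge k_{n\alpha+\beta,2\alpha}$. Lemmas 11 and 5 give
$$\Gamma_{1/2}Z_{n\gamma,N}^\nu\overset d=\Gamma_{n\alpha+\beta}^{2\alpha}R .$$
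By Lemma 10, (7) holds with $V=RQ$. This completes the proof of sufficiency.

### Necessity

Suppose $X^{(\beta)}$ satisfies (2). Taking $a=e_i$ shows that $V_i\le1$ almost surely.

If $p>2$, take $a=e_1+e_2$. The essential supremum of the left side of (2) is $2^{2-2/p}>2$, while the right side is at most $2$. This is impossible; it is the support obstruction noted in [6].

If $1\le p\le 2$, there is nothing to prove. Let $p<1$, fix $0<\sigma<\frac12+\mu$, and put $\kappa=(n-1)\sigma$. By (6) and Lemma 5, $\mathbb EW_1^{-\sigma}<\infty$. For $s>\kappa$, taking mixed moments in (7) gives
$$\mathbb E\Big[V_1^s\prod_{i\ge2}V_i^{-\sigma}\Big]=C\,\frac{\Gamma(\frac12+s-\kappa)}{\Gamma(\frac12+s)}\cdot\frac{\Gamma(\alpha+2\alpha s)}{\Gamma(n\alpha+\beta+2\alpha(s-\kappa))},$$
where $C\in(0,\infty)$ does not depend on $s$.

The left side is nonincreasing in $s$, because $V_1\le1$. By Stirling's formula, the right side is asymptotic, as $s\to\infty$, to a positive multiple of $s^{(n-1)(\nu\sigma-\alpha)-\beta}$. Hence $\beta\ge(n-1)(\nu\sigma-\alpha)$. Letting $\sigma\uparrow\frac12+\mu=\gamma/\nu$ gives $\beta\ge(n-1)\varepsilon$. Theorem 1 is proved. ∎

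### Proof of Corollary 2

If $X$ is square-linear with vector $V$, then $RX$ is square-linear with vector $R^2V$. Case 1 therefore follows from Theorem 1 with $\beta=0$. Case 2 follows with $\beta=1$, since a nonincreasing radial density is a mixture of uniform densities on dilates of $B_p^n$.

In case 3, the first $n$ coordinates of the cone measure in $\mathbb R^d$ have the law of $X^{(\beta)}$ with $\beta=(d-n)/p$, by the beta–gamma identity. Since $p(1-p)\le\frac14$,
$$\beta\ge \frac n{8p}\ge \frac{n(1-p)_+}2,$$
and Proposition 9 applies.

Identity (2) determines the Laplace transform of $V$, so $V$ is exchangeable whenever $X$ is. Thus $q\mapsto\mathbb E\Phi(\langle q,V\rangle)$ is symmetric, and it is clearly convex. If $a^2\succ b^2$, then $b^2$ is a convex combination of permutations of $a^2$, and (1) follows. ∎

## 5. The reversed comparison for $p\ge2$

For $1\le p\le2$, the next lemma is the planar case of [6]. The proof given here works for every $p$.

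**Lemma 12.** *Let $X'$ be uniform on $B_p^2$, and let $a,b\in\mathbb R^2$ satisfy $a^2\succ b^2$. If $0<p\le2$, then $\langle b,X'\rangle^2\le_{cx}\langle a,X'\rangle^2$. If $2\le p\le\infty$, the reverse holds.*

*Proof.* By scaling and symmetry, it suffices to consider the vectors $e(\omega)=(\cos\omega,\sin\omega)$ with $0\le\omega\le\pi/4$. Their squares decrease in majorization order as $\omega$ increases.

Fix a convex $\Phi$ and a radius $r>0$, and put
$$f(\omega)=\mathbf 1_{B_p^2}(re(\omega)),\qquad K(\omega)=\Phi(r^2\cos^2\omega)+\Phi(r^2\sin^2\omega).$$
Both are even functions on the circle $\mathbb T=\mathbb R/\frac\pi2\mathbb Z$, and
$$\int_0^{2\pi}\Phi\big(r^2\cos^2(\omega-\eta)\big)f(\eta)\,d\eta=2\int_{\mathbb T}K(\omega-\eta)f(\eta)\,d\eta .$$
On $[0,\pi/4]$, the function $K$ is nonincreasing by convexity of $\Phi$. On the same interval, $f$ is nonincreasing if $p\le2$, and $1-f$ is nonincreasing if $p\ge2$.

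The convolution of two bounded even functions on $\mathbb T$ that are nonincreasing on $[0,\pi/4]$ is again of this type. Indeed, adding constants and decomposing into level sets reduces this to two centered arcs, whose overlap decreases as their centers move apart. Integrating against $r\,dr$ finishes the proof. ∎

Let $A,B$ be bounded symmetric random variables with equal variances. Define
$$g_{A,B}(x)=\mathbb E|B-x|^3-\mathbb E|A-x|^3 .$$
This function is even, $C^1$ and compactly supported. Using $|y|^3=2y_+^3-y^3$ and symmetry, we find
$$-g_{A,B}'(t)=3\Big[\mathbb E(|B|-t)_+^2-\mathbb E(|A|-t)_+^2\Big]\qquad(t\ge0). \tag{13}$$

*Proof of Theorem 3.* Majorization is generated by transfers between two coordinates [12, Ch. 2]. So, to prove (3), we may assume that $a=(a',c)$ and $b=(b',c)$, where $a',b'\in\mathbb R^2$ and $(a')^2\succ(b')^2$.

Put $A=\langle a',X'\rangle$, $B=\langle b',X'\rangle$ and $g=g_{A,B}$. The function $y\mapsto(\sqrt y-t)_+^2$ is convex for $t\ge0$. By Lemma 12 and (13), $g$ is nonincreasing on $[0,\infty)$. This proves (3) for $n=2$. It also gives
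$$g(x)=\int_0^\infty\mathbf 1_{\{|x|\le s\}}\,(-g'(s))\,ds,\qquad -g'\ge0 .$$

Now let $n\ge3$. For $z\in B_p^{n-2}$, put $w(z)=(1-\|z\|_p^p)^{1/p}$, with $w=1$ if $p=\infty$. Then $X\overset d=(w(Z)X',Z)$, where $Z$ is independent of $X'$ and has density $Cw^2$ on $B_p^{n-2}$. Hence $G=g_{\langle a,X\rangle,\langle b,X\rangle}$ satisfies
$$G(x)=C\int_{B_p^{n-2}}w(z)^5\,g\Big(\frac{x-\langle c,z\rangle}{w(z)}\Big)dz=C\int_0^\infty(-g'(s))\,F_s(x)\,ds, \tag{14}$$
where
$$F_s(x)=\int_{B_p^{n-2}}w(z)^5\,\mathbf 1_{\{|x-\langle c,z\rangle|\le s\,w(z)\}}\,dz .$$
The function $w$ is concave and even. So the last integrand, extended by zero, is an even log-concave function of $(x,z)$. Marginals of log-concave functions are log-concave [13]. Thus $F_s$ is even and log-concave, and therefore nonincreasing on $[0,\infty)$. By (14), so is $G$. Now (13) gives (3).

Let $\Delta(t)\ge0$ be the right side of (3) minus the left side. Since $\Delta(0)=0$, we have $\Delta'(0+)\ge0$, which means that $\mathbb E|\langle a,X\rangle|\ge\mathbb E|\langle b,X\rangle|$.

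Let $\phi$ be as in the theorem. On any interval $[0,T]$, the function $\phi'$ is a uniform limit of its piecewise linear interpolants. These have the form
$$\phi'(0)+c_0x+\sum_{j\ge1}c_j(x-t_j)_+,\qquad c_j\ge0\ \text{ for } j\ge1 .$$
Integrate in $x$, and use the first-moment inequality, the equality of variances and (3). This gives the comparison for $\phi$. It applies to $x^r$ for $r\ge2$ and to $-x^r$ for $1\le r\le2$.

For strictness, scaling gives positive constants $C_r$ such that, for $x\ge0$,
$$x^r=C_r\int_0^\infty(x-t)_+^2\,t^{r-3}\,dt\qquad(r>2),$$
$$-x^r=C_r\int_0^\infty\big((x-t)_+^2-x^2\big)\,t^{r-3}\,dt\qquad(1<r<2).$$
So equality of the $r$th moments forces $\Delta\equiv0$. The two projections then have the same essential supremum, that is, $\|a\|_{p'}=\|b\|_{p'}$, where $1/p+1/p'=1$. If $p>2$, the function $y^{p'/2}$ is strictly concave, so $a^2$ is a permutation of $b^2$. ∎

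**Remark 13.** Formula (14) holds for every $p>0$. For $p\le2$, Lemma 12 and (13) give $g\le0$, and hence $G\le0$. Since $(|x|^3)^{(4)}=12\delta_0$,
$$\mathbb E\phi(\langle b,X\rangle)-\mathbb E\phi(\langle a,X\rangle)=\frac1{12}\int\phi^{(4)}G .$$
Thus, for all $0<p\le2$ and all $n$, the uniform measure satisfies $\mathbb E\phi(\langle b,X\rangle)\le\mathbb E\phi(\langle a,X\rangle)$ whenever $a^2\succ b^2$, $\phi\in C^4(\mathbb R)$ and $\phi^{(4)}\ge0$.

## 6. Proof of Theorem 4

By (4), replacing $X$ by $Y$ multiplies all $r$th moments by the same positive constant. Put $A=Y_1$ and $B=(Y_1+Y_2)/\sqrt2$.

By Lemma 12, the squares of the corresponding projections of $X'$ are in convex order. Their laws differ, because their supports do. By the martingale characterization of convex order, strictly convex tests then give strict inequalities. Using (4) in dimension two, we obtain
$$\mathbb EA^4<\mathbb EB^4,\qquad \mathbb E|A|^r>\mathbb E|B|^r .$$
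The second inequality rules out Schur concavity.

Let $f$ and $\varphi$ be the density and characteristic function of $Y_1$. We use the classical estimate $\varphi(\xi)=O(\xi^{-1-p})$ as $\xi\to\infty$ [10, Ch. 2]. Put $s=3-r$, so that $2<s<\min(p,3)$. Then
$$I=\int_0^\infty\varphi(\xi)\,\xi^s\,d\xi$$
converges absolutely.

The sign of $I$ is also known from [10]; here is a short proof that $I<0$. Since $p>2$, we have $f''(0)=0$. Fourier inversion gives
$$f(x)-f(0)=\frac1\pi\int_0^\infty\varphi(\xi)\Big(\cos x\xi-1+\frac{x^2\xi^2}2\Big)d\xi .$$
Multiply by $x^{-1-s}$ and integrate over $x>0$. The left side becomes negative. By Fubini's theorem, the right side becomes $I$ times the finite positive constant
$$\frac1\pi\int_0^\infty\Big(\cos y-1+\frac{y^2}2\Big)y^{-1-s}\,dy .$$
Hence $I<0$.

For a symmetric random variable $U$ with characteristic function $\varphi_U$, we have
$$\mathbb E|U|^r=c_r\int_0^\infty(1-\varphi_U(\xi))\,\xi^{-1-r}\,d\xi,\qquad c_r>0 .$$
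Therefore
$$\mathbb E|\delta A+Y_3|^r-\mathbb E|\delta B+Y_3|^r=c_r\int_0^\infty\varphi(\xi)\big(\varphi_B(\delta\xi)-\varphi_A(\delta\xi)\big)\,\xi^{-1-r}\,d\xi .$$
The first three moments of $A$ and $B$ agree, so $|\varphi_B(\xi)-\varphi_A(\xi)|\le C\xi^4$. Divide by $\delta^4$ and let $\delta\downarrow0$. By dominated convergence, the right side tends to
$$\frac{c_r}{24}\big(\mathbb EB^4-\mathbb EA^4\big)\,I<0 .$$
Since $(\delta^2,0,1,0,\dots)\succ(\delta^2/2,\delta^2/2,1,0,\dots)$, this rules out Schur convexity.

Finally, $y^{r/2}$ is concave, so the reverse of (1) would make the $r$th moment Schur-convex. The reverse of (1) therefore fails. ∎
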